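\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,text={6.5in,9in}]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{algorithm,algpseudocode,float}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Or}{\mathcal O}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Lop}{\mathcal L}
\newcommand{\id}{\mathbf 1}
\newcommand{\md}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\title{Exact samples and bridges for sticky diffusions\\ on manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct exact samplers for sticky diffusions in any dimension. The state space may be an orthant, a smooth domain or a manifold with corners, and the process follows a different diffusion on each face. On each face the diffusion matrix is uniformly elliptic and H\"older continuous, and the drift and the rates of leaving the face are bounded and measurable. No relation between the coefficients of different faces is assumed. The forward sampler uses only point values of the coefficients. It returns the process at $N$ times in $[0,T]$ at expected cost $O(N+T)$, uniformly in the starting point and the times. We also sample bridges between points on arbitrary faces, and we refine a sampled path in any order. The samplers come from a mean value identity for the transition density whose kernel is explicit and nonnegative and couples neighbouring faces.
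\end{abstract}

\section{Introduction}

Two particles with a short-ranged attraction bind, diffuse together for a while, and separate. With more particles, each set of contacts defines a manifold of configurations, and the system changes dimension whenever a contact forms or breaks. As the attraction becomes narrow and deep, the motion becomes a sticky diffusion on a manifold with corners \citep{HGB,BH}. It spends a positive amount of time on faces of every dimension, and each face has its own dynamics. The same structure appears in diffusions with Wentzell boundary conditions \citep{IW,GV}, in the wetting model \citep{FGV}, and in the $N$-point motions of sticky flows \citep{HW}.

Simulation of these processes has mostly been approximate. \citet{MLZ} use Markov chains for flat boundaries, \citet{Sharma} gives weak schemes for boundaries without separate tangential dynamics, and \citet{JH} modify the Euler scheme in dimension one. The exact methods we know of are one-dimensional and rely on explicit laws. \citet{MF} sample sticky reflected Brownian motion, its local time and its bridges, and they refine the path in any order. Their companion note adds a constant drift. \citet{Shardlow} samples a sticky Cox--Ingersoll--Ross process at exponential times. Mount and Fatkullin point out that the exact algorithms for general diffusions, which begin with \citet{BR}, have not reached sticky boundaries.

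Without a boundary, the multidimensional problem was settled recently. \citet{BZ} gave an exact sampler with infinite expected cost, and \citet{BJL} obtained finite expected cost, for the process and its bridges, when the coefficients are $C^1$. The exact sampler of \citet{BM} for reflected Brownian motion in an orthant has infinite expected cost. The method of Blanchet, Jin and Liu expands the transition density around the Gaussian kernel of the frozen equation. At a sticky corner we know of no such kernel to expand around, even for coefficients that are constant on each face. A path at the corner may cross between the adjacent faces infinitely often in any interval of time.

We prove three results. First, Theorem~\ref{thm:forward} gives an exact forward sampler for sticky diffusions with variable coefficients on manifolds with corners of any dimension. Its expected cost is linear in the horizon and in the number of observations. Second, Theorem~\ref{thm:bridge} gives an exact sampler, with finite expected cost, for the bridge between any two points at which the transition density is positive. Third, Theorem~\ref{thm:refine} shows that a sampled path can be queried at further times in any order. We assume no reversibility, no product structure and no derivatives of the coefficients. We do need nondegenerate diffusion along each face, and unlike \citet{MF} we return positions but not local times (Section~\ref{sec:scope}).

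The construction never solves the corner problem. For each point of space-time we build an explicit subsolution of the backward equation with a pole at that point. Its support lies in the face of the point and the larger faces around it, and it touches at most one wall of that face. Testing the process against it expresses the density at the pole as a nonnegative average of earlier densities. Iterating this average gives a backward random walk that flips a coin with probability proportional to the density.

Several ingredients are classical. The identity is a relative of the heat ball formulas of \citet{Watson} and \citet{GL}, and the walk is a relative of the walks on spheres and heat balls \citep{Muller,DH}. The part of the subsolution that touches the wall is a barrier of Hopf type. We freeze the coefficients at the terminal point, as in the parametrix method and in \citet{BP}. Rejection sampling with a coin for the density, also for bridges, is the scheme used by \citet{BJL}, and we use the Bernoulli factory of \citet{Huber}.

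Section~\ref{sec:model} defines the processes and states a Gaussian bound. Section~\ref{sec:mean} gives the mean value identity and the coin. Sections~\ref{sec:forward}, \ref{sec:bridge} and~\ref{sec:refine} treat forward sampling, bridges and refinement, and Section~\ref{sec:scope} discusses the scope of the samplers. The appendices prove the estimates.

\section{Sticky diffusions with corners}\label{sec:model}

\subsection{Faces, coefficients and charts}

Let $\Or=[0,\infty)^d$. For $w\in\Or$ put
\[
I(w)=\{i:w_i>0\},\qquad n(w)=|I(w)|,\qquad \delta(w)=\min_{i\in I(w)}w_i,
\]
with $\delta(0)=\infty$. The faces are the sets $F_I=\{w:I(w)=I\}$, and $\delta(w)$ is the distance from $w$ to the boundary of its own face. We write $m$ for the sum of the Lebesgue measures of the faces, with unit mass at the vertex. Consider the operator
\[
A=\tfrac12\,a(w):\nabla^2+b(w)\cdot\nabla
\]
with Borel coefficients and symmetric $a$. We say that $A$ is of class $(\lambda,\alpha,L)$ on a set $B\subset\Or$, where $\lambda,\alpha\in(0,1]$, if for every $I$ and all $w,w'\in B\cap F_I$,
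\begin{enumerate}
\item[(A1)] $a_{ij}(w)=0$ unless $i,j\in I$, and $\lambda|v|^2\le v\cdot a(w)v\le\lambda^{-1}|v|^2$ for $v\in\R^I$;
\item[(A2)] $\|a(w)-a(w')\|\le L|w-w'|^\alpha$;
\item[(A3)] $|b(w)|\le L$, and $b_i(w)\ge0$ for $i\notin I$.
\end{enumerate}
On $F_I$ the process diffuses in the coordinates of $I$. For $i\notin I$, the number $b_i$ is the rate at which it gains local time in the direction $i$, that is, the inverse of the stickiness. The value $0$ is allowed. Sticky reflected Brownian motion is the case $d=1$ with $a=1$ and $b=0$ on $(0,\infty)$ and $b(0)>0$.

Now let $E$ be a $d$-dimensional $C^2$ manifold with corners, and let $A$ be a second order operator on $E$. We assume throughout that for each $x\in E$ we are given, measurably in $x$, a chart $\varphi_x$ whose image contains $\{w\in\Or:|w-\varphi_x(x)|\le1\}$, and that $A$ is of class $(\lambda,\alpha,L)$ on this set. The dimension $n(x)$ of the face of $x$ does not depend on the chart.

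A solution from $x$ is a continuous adapted process $X$ with $X_0=x$ for which $f(X_t)-\int_0^tAf(X_s)\md s$ is a martingale for every $f\in C^2_c(E)$. In a chart it is a semimartingale with drift $b$ and covariation rate $a$. Conditionally on the past at a stopping time, its future is almost surely again a solution \citep[Sec.~6.1]{SV}. Solutions exist from every point, by a standard approximation given in Appendix~\ref{app:exist}. We do not assume uniqueness.

We count one unit of cost for an arithmetic operation, a comparison, an exponential, a logarithm, a uniform draw, and an evaluation of a chart, its inverse or its coefficients. The algorithms know $d,\lambda,\alpha$ and $L$. The letters $C$ and $c$ denote positive constants that depend only on $d,\lambda,\alpha$.

We often zoom in on a point. For $\sigma\le1$, the process $Y_t=\sigma^{-1}\varphi_x(X_{\sigma^2t})$ has coefficients $a(\sigma w)$ and $\sigma b(\sigma w)$. They are of class $(\lambda,\alpha,L\sigma^\alpha)$ on a ball of radius $1/\sigma$. In local arguments we may therefore take $L$ as small as we like.

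\subsection{Examples}

The assumption holds on $\R^k\times[0,\infty)^{d-k}$, with translations as charts, whenever (A1)--(A3) hold globally with the first $k$ coordinates belonging to every $I$. This covers the wetting model with a bounded force. It also holds on a compact manifold with corners whenever (A1)--(A3) hold in a finite atlas, after a dilation of the charts. This covers bounded $C^2$ domains with sticky reflection and boundary diffusion. It covers sticky spheres in a periodic box as well, provided that the gradients of the active contact constraints are always linearly independent.

Vanishing rates let us treat several faces glued along a common one. Let $X$ be the $N$-point motion of \citet{HW}, with arbitrary splitting rates. For a nonempty proper subset $S$ of the particles put
\[
Z_S=\Big(\min_{i\in S}X_i-\max_{i\notin S}X_i\Big)_+ .
\]
The centre of mass and the gaps $Z_S$ determine $X$. They are piecewise linear functions of $X$, so the Howitt--Warren martingale problem makes them a solution on $\R\times[0,\infty)^{2^N-2}$ with coefficients that are constant on each face. On the faces that are never visited we choose the coefficients freely. Explicit transition probabilities for these motions are known in the uniform case \citep{BW}.

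\subsection{A Gaussian bound}

The following bound holds for every solution. We use it to show that the series behind our samplers represents the whole law. Appendix~\ref{app:gauss} gives the proof.

\begin{proposition}\label{prop:gauss}
There are constants $L_1\le1$, $C$ and $\kappa$ with the following property. Let $B\subset\Or$ be bounded and relatively open, and let $A$ be of class $(\lambda,\alpha,L)$ on $B$ with $L\le L_1$. Let $Y$ be a solution from $x\in B$ up to its exit time $S$ from $B$. Then, for $0<t\le1$,
\[
\Prob\{Y_t\in\mathrm dy,\ t<S\}\le C\,t^{-(n(x)\wedge n(y))/2}\,e^{-|y-x|^2/\kappa t}\,m(\mathrm dy).
\]
\end{proposition}

\section{A mean value identity and a coin for the density}\label{sec:mean}

We work in a chart, on a relatively open set $B\subset\Or$ where $A$ is of class $(\lambda,\alpha,L)$ with $L\le1$. Points of space-time are written $z=(t,y)$ and $z'=(s,w)$, with $\mathrm dz'=\mathrm ds\,m(\mathrm dw)$ and the parabolic norm $\|(s,w)\|=(s^2+|w|^4)^{1/4}$. The symbol $\int_{F_I}$ restricts a space-time integral to $w\in F_I$. For $y\in F_I$, let $\Gamma_y(\tau,\cdot)$ be the centred Gaussian density on $\R^I$ with covariance $\tau a(y)$, with $\Gamma_0=1$. Put $\gamma=\alpha/4$.

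\subsection{Subsolutions with a pole}

\begin{proposition}\label{prop:barrier}
Let $z=(t,y)$ with $y\in F_I$ and $n=|I|$. Let $0<r\le\delta(y)\wedge1$, and suppose that $B$ contains every $w\in\Or$ with $|w-y|\le2r$. There is a function $u_z\ge0$ of class $C^{1,2}$ on $\{s<t\}$, given by an elementary formula in $r$, $z$ and $a(y)$, such that $u_z$ and
\[
k_z=(\partial_s+A)u_z
\]
have the following properties. Here $D=\|z'-z\|$, and $c_0>0$ is a constant.
\begin{enumerate}
\item[(i)] On the support of $u_z$ we have $D\le2r$, $t-s\le r^2$ and $|w-y|\le Cr^{1/2}(t-s)^{1/4}$, and $u_z\le CD^{-n}$. As $\eta\downarrow0$, $u_z(t-\eta,\cdot)-\Gamma_y(\eta,\cdot-y)\id_{F_I}\to0$ in $L^1(m)$.
\item[(ii)] $k_z\ge r^{-2}u_z\ge e_z$, where $e_z=c_0|Q_z|^{-1}\id_{Q_z}$. The set $Q_z=J_z\times Q'_z$ is an explicit box in $\R\times F_I$ with $|Q'_z|\ge cr^n$, on which $t-s\ge cr^2$.
\item[(iii)] For $w\in F_{I'}$,
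\[
k_z(z')\le C\begin{cases}
r^{-\gamma}D^{\gamma-n-2},&I'=I,\\
r^{1/4}D^{-n-9/4},&I'\supsetneq I,\\
Lr^{-n-1},&|I\setminus I'|=1,
\end{cases}
\]
and $k_z$ vanishes on the other faces. If $r<\delta(y)$, the support of $u_z$ meets only faces with $I'\supset I$.
\item[(iv)] With $k_z^0=(\partial_s+\frac12a(y):\nabla^2)u_z$,
\[
\int_{F_I}|k_z-k_z^0|\md z'\le CL,\qquad \int_{F_I}k_z^0\md z'\le1-c_0\id_{\{r=\delta(y)\}}.
\]
\end{enumerate}
\end{proposition}

Appendix~\ref{app:barrier} constructs $u_z$. The loss $c_0$ in (iv) is the flux through the nearest wall, which the support touches when $r=\delta(y)$. Integrating (iii) and using (iv), we get for every $M\ge1$
\begin{equation}\label{eq:mass}
\int_{F_I}k_z\md z'\le1+CL-c_0\id_{\{r=\delta(y)\}},\qquad
\int_{w\notin F_I}M^{n-n(w)}k_z\md z'\le C\big(M^{-1}+ML\big).
\end{equation}
Thus, if a face of dimension $n$ carries the weight $M^{-n}$, all transitions between faces are small when $M$ is large and $ML$ is small.

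\subsection{The identity}

Let $Y$ be a solution read in the chart, let $V\ge0$ be a killing rate, and put
\[
\mu_s(\mathrm dw)=\E\Big[e^{-\int_0^sV(Y_v)\md v};\ Y_s\in\mathrm dw\Big].
\]
We use two rates. One is $V=0$, and the other is the rate of Section~\ref{sec:local}, which kills the process before it leaves $B$. In both cases $V$ is locally bounded on $B$, and $s\mapsto\mu_s$ is vaguely continuous on $B$.

\begin{proposition}\label{prop:identity}
Let $\Dom$ be relatively open in $(0,1]\times B$, and suppose that the measures $\mu_s$ have densities with respect to $m$ that are locally bounded on $\Dom$. Then there is a version $p$ of these densities that is continuous on each set $\Dom\cap(\R\times F_I)$. If $z\in\Dom$, the part of the support of $u_z$ in $\{s>0\}$ lies in $\Dom$, and $V\le r^{-2}$ on that support, then
\begin{equation}\label{eq:identity}
p(z)=\mu_0[u_z(0,\cdot)]+\int_{s>0}(k_z-Vu_z)(z')\,p(z')\md z',
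\end{equation}
and $k_z-Vu_z\ge0$.
\end{proposition}

\begin{proof}
The kernel is nonnegative by (ii). It\^o's formula gives
\[
\mu_{t-\eta}[u_z(t-\eta,\cdot)]=\mu_0[u_z(0,\cdot)]+\int_0^{t-\eta}\mu_s[(k_z-Vu_z)(s,\cdot)]\md s .
\]
As $\eta\downarrow0$ the right side increases to a limit, which we call $p(z)$. By (i) and the bound on the densities,
\begin{equation}\label{eq:plimit}
p(z)=\lim_{\eta\downarrow0}\int_{F_I\cap\mathcal N}\Gamma_y(\eta,w-y)\,\mu_{t-\eta}(\mathrm dw)
\end{equation}
for any small neighbourhood $\mathcal N$ of $y$. Hence $p(z)$ does not depend on $r$. Near a given point of $\R\times F_I$ we may use one small $r<\delta(y)$. Then $u_z(z')$ and $k_z(z')$ are continuous in $z$ for $s<t$, by (A2), and the singularities in (i) and (iii) are uniformly integrable. So $p$ is continuous on the face.

Let $f$ be continuous on $F_I$ with small compact support. Then $\int f(y)\Gamma_y(\eta,w-y)\md y\to f(w)$ uniformly in $w\in F_I$, so \eqref{eq:plimit} gives $\int_{F_I}f\,p(t,\cdot)\md m=\lim\mu_{t-\eta}[f\id_{F_I}]$. The function $f\id_{F_I}$ can be approximated in $L^1(m)$ by continuous functions on $B$ with a common compact support. Vague continuity and the bound on the densities therefore identify the limit as $\mu_t[f\id_{F_I}]$. Thus $p(t,\cdot)$ is a density of $\mu_t$.
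\end{proof}

\subsection{The backward walk}

A $\pi$-coin is a random variable that equals $1$ with probability $\pi$ and $0$ otherwise. We use the following theorem of \citet[Thm.~1]{Huber}. Given $C'>1$, $\eps>0$ and independent $\pi$-coins with $C'\pi\le1-\eps$, an explicit algorithm returns a $C'\pi$-coin after at most $9.5\,C'/\eps$ flips on average. Its other work is proportional to the number of flips.

Let $K_z(z')\ge0$ be a kernel on a set $\Dom$, and write $Kf(z)=\int K_z(z')f(z')\md z'$. Let $p,g\ge0$ and $H>0$ be functions on $\Dom$, and let $c_1\in(0,1)$. Suppose that
\begin{equation}\label{eq:coin}
p=g+Kp,\qquad K^jp\to0,\qquad KH\le(1-c_1)H,\qquad g\le\tfrac12c_1H .
\end{equation}
Suppose also that $f_z=K_zH/\big((1-c_1/2)H(z)\big)$ can be evaluated at bounded cost, and that $f_z\le C'q_z$ for a probability density $q_z$ that can be evaluated and sampled at bounded expected cost. A trial draws $z'$ from $q_z$ and accepts it with probability $f_z(z')/C'q_z(z')$. Its outcome is a $\pi_z$-coin with $C'\pi_z=\int f_z\le1-c_1/2$.

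\begin{algorithm}[H]
\caption{The coin for the density (Lemma~\ref{lem:coin})}\label{alg:coin}
\begin{algorithmic}[1]
\Require a point $z\in\Dom$
\Loop
\State with probability $c_1/2$, \Return a flip of a $2g(z)/c_1H(z)$-coin
\State flip a $C'\pi_z$-coin by Huber's algorithm; \textbf{if} it is $0$, \Return $0$
\State run fresh trials until a point $z'$ is accepted, and set $z\gets z'$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:coin}
Algorithm~\ref{alg:coin} returns a $p(z)/H(z)$-coin. It flips the coin of line~2 at most once, and the rest of its expected cost is bounded uniformly in $z$.
\end{lemma}

\begin{proof}
One pass returns $1$ with probability $g(z)/H(z)$, and it moves to $z'$ with density $K_z(z')H(z')/H(z)$. The probability of returning $1$ is therefore $\sum_jK^jg(z)/H(z)$, which is $p(z)/H(z)$ by \eqref{eq:coin}. Line~3 uses at most $19\,C'/c_1$ trials on average. Line~4 is reached from line~3 with probability $C'\pi_z$ and then uses $1/\pi_z$ trials on average, so it contributes at most $C'$. Each pass is the last with probability at least $c_1$.
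\end{proof}

\section{Forward sampling}\label{sec:forward}

A step of the forward sampler zooms in until the starting point is at distance at least $1$ from the boundary of its face. It then runs the process for one unit of time, or until a killing rate stops it near the edge of a large ball.

\subsection{One local step}\label{sec:local}

Let $x\in\Or$ with $\delta(x)\ge1$, and put $\nu=n(x)$. Let $B=\{w\in\Or:|w-x|<R\}$, where the constant $R\ge4$ is fixed in Lemma~\ref{lem:progress}. Let $A$ be of class $(\lambda,\alpha,L)$ on $B$, and let $Y$ be a solution from $x$. For a small constant $\eps_2$ put
\[
\ell(w)=\min\{1,R-|w-x|\}^2,\qquad V(w)=\big(2\eps_2\ell(w)\big)^{-2}\id_{\{\ell(w)<1\}} .
\]
Let $\zeta$ be the minimum of $1$ and the time at which $\int_0^tV(Y_s)\md s$ exceeds an independent standard exponential variable. The paths of $Y$ are H\"older continuous with exponent $1/3$. If $Y$ leaves $B$ at time $S$, then $V(Y_s)$ is at least a multiple of $(S-s)^{-4/3}$ just before $S$. Hence $\zeta<S$ almost surely.

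Put $\Dom=(0,1]\times B$ and $\rho(z)=\|z-(0,x)\|$. For $L\le L_1$, Propositions~\ref{prop:gauss} and~\ref{prop:identity} show that the killed process has a density $p\le C\rho^{-\nu}$ on $\Dom$. The pair $(\zeta,Y_\zeta)$ has density $\bar Vp$ with respect to $(\mathrm dt+\delta_1(\mathrm dt))\,m(\mathrm dy)$, where $\bar V(z)=V(y)$ for $t<1$ and $\bar V(z)=1$ for $t=1$.

\begin{proposition}\label{prop:weight}
There are constants $L_0\le L_1$, $\eps_2$ and $c_1$, an explicit radius $r(z)$, and explicit functions $H_0,H_2$ on $\Dom$ with
\[
c\,\ell(y)^\theta\rho(z)^{-\nu}\le H_\theta(z)\le C\,\ell(y)^\theta\rho(z)^{-\nu},\qquad\theta\in\{0,2\},
\]
such that the following holds for $L\le L_0$. The identity \eqref{eq:identity} applies at every $z\in\Dom$ with $r=r(z)$. Its kernel $K_z=(k_z-Vu_z)\id_{\{s>0\}}$ and its source $g(z)=u_z(0,x)$ satisfy
\[
KH_\theta\le(1-c_1)H_\theta,\qquad g\le\tfrac12c_1H_2 .
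\]
Moreover $K_zH_2/H_2(z)\le Cq_z$ for a probability density $q_z$ that can be evaluated and sampled at bounded expected cost.
\end{proposition}

The proof is in Appendix~\ref{app:weight}. Since $p\le CH_0$, we have $K^jp\le C(1-c_1)^jH_0\to0$. Thus \eqref{eq:coin} holds with $H=H_2$, and $g$ is explicit. The rate $V$ vanishes near $x$ and is at most $C\ell^{-2}$, so $\bar VH_2$ is bounded by a constant $C_*$.

\begin{algorithm}[H]
\caption{The local step}\label{alg:local}
\begin{algorithmic}[1]
\Require a point $x$ with $\delta(x)\ge1$, and coefficients with $L\le L_0$ on $B$
\Loop
\State draw $z\in\Dom$ from the normalization of the measure $(\mathrm dt+\delta_1(\mathrm dt))\,m(\mathrm dy)$
\State flip a $\bar V(z)H_2(z)/C_*$-coin, and a $p(z)/H_2(z)$-coin by Algorithm~\ref{alg:coin}
\State \textbf{if} both equal $1$, \Return $z$
\EndLoop
\end{algorithmic}
\end{algorithm}

Line~2 is done by rejection from one box in each face. A pass accepts $z$ with density proportional to the probability density $\bar Vp$, and with total probability at least $c$. Algorithm~\ref{alg:local} therefore returns a sample of $(\zeta,Y_\zeta)$ at expected cost at most $C$.

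\subsection{Progress near the boundary}

Near the boundary of a face the steps are short. Stickiness prevents them from staying short, because a short step has a fixed chance of ending on a face of lower dimension.

\begin{lemma}\label{lem:progress}
We can choose $R$, and then decrease $L_0$, so that with probability at least $c$ we have $\zeta=1$ and, if $\delta(x)=1$, also $n(Y_1)<n(x)$.
\end{lemma}

\begin{proof}
Let $c_2$ be the probability that a standard Brownian motion reaches $-2$ by time $\lambda$. Let $S$ be the exit time from the ball of radius $R-1$ about $x$. By Doob's inequality we can choose $R$, depending only on $d$ and $\lambda$, so that $\Prob\{S\le1\}\le c_2/4$. On $\{S>1\}$ we have $\zeta=1$. This is enough when $\delta(x)>1$.

Let $x_j=1$, and let $T_i$ be the first zero of the coordinate $Y^i$. On $\{T_j\wedge S>1\}$ the martingale part of $Y^j$ stays above $-2$ on $[0,1]$ and has quadratic variation at least $\lambda$. Its representation as a time-changed Brownian motion gives $\Prob\{T_j\le1<S\}\ge3c_2/4$. For each $i$, optional stopping gives $\E[Y^i_1;\,T_i\le1<S]\le L$. By Markov's inequality and Proposition~\ref{prop:gauss},
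\[
\Prob\{Y^i_1>0,\ T_i\le1<S\}\le\sqrt L+\Prob\{0<Y^i_1\le\sqrt L,\ 1<S\}\le C\sqrt L .
\]
For small $L_0$, with probability at least $c_2/2$, we therefore have $S>1$, $Y^j_1=0$, and $Y^i_1=0$ for every $i$ with $x_i=0$.
\end{proof}

\subsection{The forward algorithm}

Put $\sigma_0=\min\{1/(2R),(L_0/L)^{1/\alpha}\}$, where $L$ is the constant of the original charts.

\begin{algorithm}[H]
\caption{The forward sampler (Theorem~\ref{thm:forward})}\label{alg:forward}
\begin{algorithmic}[1]
\Require a point $x\in E$ and times $0<t_1<\dots<t_N\le T$
\State put $t\gets0$
\For{$i=1,\dots,N$}
\While{$t<t_i$}
\State put $\sigma\gets\min\{\delta(\varphi_x(x)),\ \sigma_0,\ \sqrt{t_i-t}\,\}$
\State draw $(\zeta,y)$ by Algorithm~\ref{alg:local} in the chart $\sigma^{-1}\varphi_x$, with time unit $\sigma^2$
\State put $t\gets t+\sigma^2\zeta$ and $x\gets\varphi_x^{-1}(\sigma y)$
\EndWhile
\State record $x$ as the value at $t_i$
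\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:forward}
Let $X$ be any solution from $x$. Algorithm~\ref{alg:forward} terminates almost surely, and its output has the law of $(X_{t_1},\dots,X_{t_N})$. Its expected cost is at most
\[
C\big(N+(1+L^{2/\alpha})\,T\big),
\]
where $C$ depends only on $d$, $\lambda$ and $\alpha$.
\end{theorem}

\begin{proof}
Apply the rules of lines 4--6 to $X$, with an independent exponential variable at each step. This gives an increasing sequence of stopping times. After each of them the conditional law of $X$ is a solution from the current point, and Algorithm~\ref{alg:local} is exact for every solution. By induction, the successive pairs $(t,x)$ of the algorithm have the joint law of these stopping times and the values of $X$ at them.

Call a step successful if the event of Lemma~\ref{lem:progress} occurs. Given the past, a block of $d+1$ consecutive steps has probability at least $c^{d+1}$ of containing only successful steps. A successful step with $\sigma=\delta(\varphi_x(x))$ lowers the dimension of the face, so at most $d$ such steps can follow one another. A successful block therefore contains a step that advances time by $\sigma_0^2$ or reaches the next $t_i$. There are at most $N+T/\sigma_0^2$ steps of these two kinds. The expected number of steps is thus at most $C(N+T/\sigma_0^2)$, and each has conditional expected cost at most $C$.
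\end{proof}

The algorithm does not depend on the choice of $X$. Hence the solution from each point is unique in law, and it is a Markov process.

\section{Bridges}\label{sec:bridge}

\subsection{A coin for the transition density}

To condition on an endpoint we need a coin for the transition density with a normalization that does not depend on the starting point. We run the backward walk only near the endpoint, and we finish it with one forward sample.

\begin{proposition}\label{prop:density}
For $t>0$, the law of $X_t$ has in each chart a density with respect to $m$ that is continuous on each face. Let $p_t(x,y)$ be its value at $y$ in the chart $\varphi_y$. Then
\begin{equation}\label{eq:CK}
p_t(x,y)=\E_x\,p_{t-s}(X_s,y),\qquad0<s<t,\quad x,y\in E.
\end{equation}
There is an explicit number $\bar p_t(y)\le C(\sigma_0\wedge\sqrt t)^{-d}$, independent of $x$, such that a $p_t(x,y)/\bar p_t(y)$-coin can be flipped at expected cost at most $C(1+t/\sigma_0^2)$.
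\end{proposition}

\begin{proof}
Let $\sigma\le\sigma_0\wedge\sqrt t$. Use the chart $\sigma^{-1}\varphi_y$, and map the time interval $[t-\sigma^2,t]$ onto $[0,1]$. Write $Y$ for the rescaled process and $z_0=(1,y_0)$ for the image of $(t,y)$.

We first bound the density of $Y$ near $z_0$. A visit lasts from an entrance into the closed ball of radius $2$ about $y_0$ until the next exit from the open ball of radius $3$. The first visit may begin at time $0$. Each visit lasts at least a time $c$ with conditional probability at least $1/2$, so the expected number of visits is finite. A visit begins either at time $0$ or at distance $2$ from $y_0$. By Proposition~\ref{prop:gauss}, it contributes at most $C$ to the density of $Y_s$ on the ball of radius $1$, for $3/4\le s\le1$. Proposition~\ref{prop:identity} with $V=0$ thus gives a bounded density $p$, continuous on each face, on
\[
\Dom=\{z:\ \|z-z_0\|<1/2\}\cap\big((0,1]\times\Or\big).
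\]

For $z\in\Dom$ with spatial part $w$, put $\ell(z)=1/2-\|z-z_0\|$, $r(z)=\min\{\delta(w),\eps\ell(z)\}$ and $H(z)=C_0M^{-n(w)}\ell(z)^{-d}$. For small $\eps$ the support of $u_z$ lies in $\Dom$, and $\ell$ changes on it by a factor between $1-2\eps$ and $1+2\eps$. If $r=\delta(w)$, put $K_z=k_z$ and $g(z)=0$. Otherwise put $K_z=k_z-e_z\ge0$ and
\[
g(z)=\int e_z\,p\md z'=c_0|Q'_z|^{-1}\,\Prob\{Y_U\in Q'_z\},
\]
where $U$ is uniform on $J_z$ and independent of $Y$. Then \eqref{eq:identity} reads $p=g+Kp$. In both cases \eqref{eq:mass} gives
\[
KH\le\big[(1-2\eps)^{-d}(1+CL-c_0)+C(M^{-1}+ML)\big]H,
\]
where $L\le L_0$ is now the constant of the rescaled chart. We choose $\eps$ small and $M$ large, and we decrease $L_0$ once more, so that $KH\le(1-c_0/2)H$. Since $p$ is bounded and $H$ is bounded below, $K^jp\to0$.

When $g(z)\ne0$ we have $|Q'_z|\ge c(\eps\ell(z))^d$. So \eqref{eq:coin} holds with $c_1=c_0/2$ for large $C_0$, and the coin in line~2 of Algorithm~\ref{alg:coin} needs only one sample of $Y_U$. Algorithm~\ref{alg:forward} supplies it. For $q_z$ we normalize the bound in Proposition~\ref{prop:barrier}(iii), as in Appendix~\ref{app:weight}. Finally $p(z_0)=\sigma^{n(y)}p_t(x,y)$, so Lemma~\ref{lem:coin} with $\sigma=\sigma_0\wedge\sqrt t$ gives the coin, with $\bar p_t(y)=\sigma^{-n(y)}H(z_0)$.

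For \eqref{eq:CK} take $\sigma^2\le t-s$. The series $p(z_0)=\sum_jK^jg(z_0)$ is a nonnegative linear functional of the laws of $X$ at times in $[t-\sigma^2,t]$, and this functional does not depend on $x$. The Markov property at $s$ gives \eqref{eq:CK}.
\end{proof}

\subsection{The bridge algorithm}

Let $p_T(x,y)>0$. The bridge from $x$ to $y$ over $[0,T]$ is the law of paths whose restriction to $[0,s]$, for each $s<T$, has density $p_{T-s}(X_s,y)/p_T(x,y)$ with respect to the law of $X$. These restrictions are consistent by \eqref{eq:CK}, and the bridges form a version of the conditional law of $X$ given $X_T$. Both ends may lie on faces of any dimension.

\begin{algorithm}[H]
\caption{The bridge sampler (Theorem~\ref{thm:bridge})}\label{alg:bridge}
\begin{algorithmic}[1]
\Require points $x,y\in E$ with $p_T(x,y)>0$, and times $0<t_1<\dots<t_N<T$
\Loop
\State draw $(x_1,\dots,x_N)$ from $x$ at the times $t_1,\dots,t_N$ by Algorithm~\ref{alg:forward}
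\State flip a $p_{T-t_N}(x_N,y)/\bar p_{T-t_N}(y)$-coin; \textbf{if} it is $1$, \Return $(x_1,\dots,x_N)$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:bridge}
The output of Algorithm~\ref{alg:bridge} has the law of the bridge at the times $t_1,\dots,t_N$. Its expected cost is at most
\[
\frac{C\,(N+T/\sigma_0^2)}{\big(\sigma_0\wedge\sqrt{T-t_N}\big)^{d}\;p_T(x,y)} .
\]
\end{theorem}

\begin{proof}
The law of an accepted proposal is the forward law weighted by $p_{T-t_N}(x_N,y)$, which is the law of the bridge. By \eqref{eq:CK}, a pass succeeds with probability $p_T(x,y)/\bar p_{T-t_N}(y)$. Its expected cost is at most $C(N+T/\sigma_0^2)$ by Theorem~\ref{thm:forward} and Proposition~\ref{prop:density}. Wald's identity gives the bound.
\end{proof}

\section{Refinement in any order}\label{sec:refine}

A skeleton is a finite set of times with values in $E$ that contains $(0,x)$ and has a positive transition density between consecutive points. A query at a new time $u$ draws a value and adds it to the skeleton. If $u$ lies between two points, the value comes from Algorithm~\ref{alg:bridge} applied to those points. If $u$ lies after the last point, it comes from Algorithm~\ref{alg:forward}. A query at a recorded time changes nothing.

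\begin{theorem}\label{thm:refine}
Start from the skeleton $\{(0,x)\}$, or from $\{(0,x),(T,y)\}$ with queries in $(0,T)$. Let each query time be a measurable function of the current skeleton and of independent randomness. The successive skeletons have the same joint law as those obtained by applying the same rules to one path of $X$, or of the bridge, respectively. Given the current skeleton and the query time, each query has finite expected cost.
\end{theorem}

\begin{proof}
We follow the argument of \citet[Sec.~5]{MF}. For a skeleton $\mathfrak s$, let $P_{\mathfrak s}$ be the law of the right-continuous path made of independent bridges between consecutive points, followed in the unconditioned case by a solution from the last point. By \eqref{eq:CK}, its finite-dimensional densities are products of transition densities divided by the product over the intervals of $\mathfrak s$. Hence, for every pair $(\mathfrak s,u)$, the value at $u$ under $P_{\mathfrak s}$ has the law that the query draws. Given that this value is $w$, the path has law $P_{\mathfrak s\cup\{(u,w)\}}$, and the new transition densities are positive almost surely. These statements have no exceptional pairs $(\mathfrak s,u)$, so we may use them at a time chosen from $\mathfrak s$. By induction, the conditional law of the path given the query history is $P_{\mathfrak s}$ for the current skeleton, and the two sequences of skeletons have the same transition kernels. The cost is bounded by Theorems~\ref{thm:forward} and~\ref{thm:bridge}.
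\end{proof}

\section{Scope of the samplers}\label{sec:scope}

The constants in the algorithms come from elementary inequalities and can be computed from $d$, $\lambda$ and $\alpha$. They are large, and we have not implemented the samplers. The forward cost has the order in $N$ and $T$ that \citet{BJL} obtain on $\R^d$. Our bound for bridges contains the factor $1/p_T(x,y)$, and we do not obtain their polynomial dependence on the horizon.

Condition (A1) excludes faces of positive dimension without tangential diffusion, such as those of \citet{Sharma}. We also do not sample occupation times exactly, although two related quantities are within reach. Querying the path at the points of an independent Poisson process gives exact samples of the process absorbed when its boundary occupation time crosses an exponential threshold. Adding a free coordinate with drift $\id_{\partial E}$ and variance $\eps^2$ gives exact joint samples of the position and of the occupation time plus an independent $\eps$-multiple of Brownian motion.

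\appendix

\section{Proof of the Gaussian bound}\label{app:gauss}

Let $G(\mathrm ds,\mathrm dw)=\Prob\{Y_s\in\mathrm dw,\ s<S\}\md s$ on $(0,1)\times B$, and put $\nu=n(x)$. We derive an integral inequality for $G$ and iterate it.

\subsection{Time spent near faces and corners}

For $i\ne j$,
\begin{equation}\label{eq:occ}
\int\id_{\{w_i>0\}}\,w_i^{-1/2}\md G<\infty,\qquad
\int\frac{\id_{\{w_i>0,\,w_j>0\}}}{w_i+w_j}\md G<\infty .
\end{equation}
To see this, apply It\^o's formula to the convex function $(w_i+\eps)^{3/2}$ and to the concave function $\phi(w_i+\eps,w_j+\eps)$, where $\phi(u,v)=uv/(u+v)$. Both functions and their gradients are bounded on $B$ uniformly in $\eps\le1$. The Hessian of $\phi$ is $-2(u+v)^{-3}(v,-u)\otimes(v,-u)$, so its second order term is at most $-\lambda/(2(u+v))$ where $w_i,w_j>0$. Letting $\eps\downarrow0$ gives \eqref{eq:occ}.

\subsection{An integral inequality}

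Fix $z=(t,y)$ with $y\in F_I\cap B$ and $n=|I|$, and put $\tau=t-s$. For $j\in I$ define
\[
f_j(z')=\Gamma_y\big(\tau,(w-y)_I\big)\Big(1-\exp\Big\{-\frac{2w_jy_j}{a_{jj}(y)\tau}\Big\}\Big)\exp\Big\{-\frac1\tau\sum_{i\notin I}w_i^2\Big\}.
\]
Put $f_z=\min_{j\in I}f_j$, and $f_z=e^{-|w|^2/\tau}$ if $I$ is empty. The first two factors of $f_j$ are the half-space heat kernel of $a(y)$. They equal $\Gamma_y$ minus its translate centred at $y-2y_ja(y)e_j/a_{jj}(y)$, and for $w_j\ge0$ the translate is the smaller of the two. Their derivatives therefore satisfy the usual Gaussian bounds in $w-y$. For suitable $C$ and $\kappa$ and for $w\in F_{I'}$, put
\[
\tilde k(z',z)=C\,\tau^{-1-n/2}e^{-|w-y|^2/\kappa\tau}\cdot\begin{cases}
L\tau^{\alpha/2},&I'=I,\\
1,&I'\supsetneq I,\\
Ly_je^{-y_j^2/\kappa\tau},&I\setminus I'=\{j\},\\
0,&|I\setminus I'|\ge2 .
\end{cases}
\]
Then $(\partial_s+A)f_j\le\tilde k$ in the first three cases, with the indicated $j$ in the third. In the first case the frozen operator annihilates $f_j$, the normal derivatives vanish, and (A2) and (A3) bound what remains. The second case is the Gaussian bound on two derivatives. In the third case $f_j$ vanishes on $\{w_j=0\}$, so only $b_j\partial_jf_j$ remains, and $|w-y|\ge y_j$.

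We claim that, for $0<\eta<t$,
\begin{equation}\label{eq:ito-min}
\E\big[f_z(t-\eta,Y_{t-\eta});\ t-\eta<S\big]\le f_z(0,x)+\int_{s<t}\tilde k(z',z)\,G(\mathrm dz').
\end{equation}
If $I$ is empty this is It\^o's formula. Otherwise let $\chi$ be smooth and nondecreasing, with zero set $(-\infty,1]$ and equal to $1$ on $[2,\infty)$. Put $\chi_\eps=\prod\chi((w_i+w_l)/\eps)$, the product being over pairs $i<l$ in $I$. By Tanaka's formula, the drift of a minimum of continuous semimartingales is at most the drift of a member that attains the minimum. We apply this to the functions $f_j\chi_\eps$ along the path, for $s\le t-\eta$.

Where $\chi_\eps=0$, all these drifts vanish. This includes the faces with $|I\setminus I'|\ge2$. Where $\chi_\eps>0$ and $I\setminus I'=\{j\}$, the minimizing index is $j$ and the drift is $\chi_\eps b_j\partial_jf_j\le\tilde k$. On faces with $I'\supset I$, the drift is at most $\tilde k$ plus terms that contain derivatives of $\chi_\eps$. The minimizing function satisfies $f_j\le C_\eta\min_{i\in I}w_i$, so these terms are at most
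\[
C_\eta\,\eps^{-1}\sum_{i<l}\id_{\{w_i>0,\ w_l>0,\ w_i+w_l\le2\eps\}} .
\]
Their $G$-integral tends to $0$ with $\eps$, by \eqref{eq:occ}. Since $f_z\chi_\eps\to f_z$ pointwise, \eqref{eq:ito-min} follows.

Integrate \eqref{eq:ito-min} in $z$ against a nonnegative continuous function with compact support in $(0,1)\times(F_I\cap B)$, and let $\eta\downarrow0$. At each $w\in F_I$, the function $y\mapsto f_z(t-\eta,w)$ is an approximate identity. Fatou's lemma shows that $G$ has a density $p$ with
\begin{equation}\label{eq:ineq}
p\le\tilde g+\tilde Kp,\qquad\tilde g(z)=f_z(0,x),\qquad\tilde Kp(z)=\int_{0<s<t}\tilde k(z',z)\,p(z')\md z' .
\end{equation}

\subsection{Iteration}

Put $\Psi(y)=M^{n(y)}(\delta(y)\wedge1)^{-\alpha/2}$. By \eqref{eq:occ}, $\int\Psi p<\infty$. For every $w\in\Or$,
\[
\int_{F_I}\tau^{-n/2}e^{-|w-y|^2/\kappa\tau}(\delta(y)\wedge1)^{-\alpha/2}\md y\le C\tau^{-\alpha/4}\exp\Big\{-\frac1{\kappa\tau}\sum_{i\notin I}w_i^2\Big\}.
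\]
In the three nonzero cases of $\tilde k$, the remaining integrals over $\tau\in(0,1)$ are at most constant multiples of
\[
L\int\tau^{\alpha/4-1}\md\tau,\qquad\int\tau^{-1-\alpha/4}e^{-\delta(w)^2/\kappa\tau}\md\tau\le C\delta(w)^{-\alpha/2},\qquad L\int\tau^{-1/2-\alpha/4}\md\tau .
\]
The ratio $M^{n-n(w)}$ is $1$, at most $1/M$ and at most $M$ in these cases. Hence
\[
\int\tilde k(z',z)\Psi(y)\md z\le C(M^{-1}+ML)\,\Psi(w).
\]

Next put $\tilde H(z)=M^{-n(y)}t^{-(n(y)\wedge\nu)/2}e^{-|y-x|^2/\kappa t}$. For a face of dimension $n'$, completing the square gives
\[
\int_{F_{I'}}e^{-|w-y|^2/\kappa\tau}\,e^{-|w-x|^2/\kappa s}\md w\le C(s\tau/t)^{n'/2}e^{-|y-x|^2/\kappa t}.
\]
Since $s\le t$, this face contributes to $\tilde K\tilde H(z)/\tilde H(z)$ at most
\[
CM^{n-n'}\,t^{(n\wedge\nu-n'\wedge\nu)/2}\int_0^t\tau^{(n'-n)/2-1}\,\omega(\tau)\md\tau,
\]
where $\omega$ is the factor listed in the definition of $\tilde k$. For $I'=I$ this is at most $CL$. For $I'\supsetneq I$ it is at most $C/M$, because the total power of $t$ is nonnegative. For $I\setminus I'=\{j\}$ and $n'=n-1$ it is at most $CML$, because $\int_0^\infty y_j\tau^{-3/2}e^{-y_j^2/\kappa\tau}\md\tau$ is a constant. For $I\setminus I'=\{j\}$ and $n'\ge n$ it is at most $CL$, because $\omega\le CL\tau^{1/2}$.

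Choose $M$ large and then $L_1$ small. Then $\tilde K$ has norm at most $1/2$ on $L^1(\Psi)$, and $\tilde K\tilde H\le\tilde H/2$. The source $\tilde g$ vanishes unless $I\subset I(x)$, in which case $n\le\nu$, so $\tilde g\le C\tilde H$. Iterating \eqref{eq:ineq} gives $p\le\sum_j\tilde K^j\tilde g\le2C\tilde H$ almost everywhere. For continuous $f\ge0$ with compact support in $B$, both $\E[f(Y_t);t<S]$ and $\int f\tilde H(t,\cdot)\md m$ are continuous in $t>0$. The bound therefore holds at every $t\in(0,1]$. This proves Proposition~\ref{prop:gauss}.

\section{Construction of the subsolutions}\label{app:barrier}

We prove Proposition~\ref{prop:barrier}. Put $\tau=(t-s)/r^2$, $\xi=(w-y)/r$ and $\bar\xi=\sum_{i\notin I}\xi_i\ge0$. We take $u_z=r^{-n}U(\tau,\xi)$, so that
\[
k_z=r^{-n-2}\Lop U,\qquad\Lop=-\partial_\tau+\tfrac12a(w):\nabla_\xi^2+r\,b(w)\cdot\nabla_\xi .
\]
Write $\Lop^0=-\partial_\tau+\frac12a(y):\nabla^2_\xi$. The function $U$ is a singular part $U_0$ plus, when $r=\delta(y)$, a small multiple of a bounded part $U_1$.

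\subsection{The singular part}

Let $\beta=11/20$ and $\Phi(q)=(q-1)_+^3/q^2$. The function $\Phi$ is $C^2$ and convex, $\Phi(q)/q$ increases to $1$, and
\[
0\le\Phi'\le1,\qquad0\le q\Phi'-\Phi\le3,\qquad q^2\Phi''\le3/2 .
\]
With constants $\Lambda_0,\Lambda_\perp\ge1$ to be chosen, put
\[
v=\Gamma_y(\tau,\xi_I)\exp\{-\Lambda_0\tau^\gamma-\Lambda_\perp\bar\xi\,\tau^{-\beta}\},\qquad U_0=\tau\,\Phi(v/\tau).
\]
With $q=v/\tau$, the chain rule gives
\begin{equation}\label{eq:chain}
\Lop U_0=\Phi'(q)\,\Lop v+\big(q\Phi'(q)-\Phi(q)\big)+\tfrac12\tau q^2\Phi''(q)\,\nabla\log v\cdot a\nabla\log v .
\end{equation}
The last two terms are nonnegative. On the support we have $v\ge\tau$. For large $\Lambda_0$ this forces $\tau<1$ and, with $\vartheta=\log(e/\tau)$,
\begin{equation}\label{eq:support}
\Lambda_0\tau^\gamma+|\xi_I|^2/\tau+\Lambda_\perp\bar\xi\,\tau^{-\beta}\le C\vartheta,
\end{equation}
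where $C$ does not depend on $\Lambda_0$ or $\Lambda_\perp$. Increasing $\Lambda_0$, we may assume that $\tau\le1/4$ and $|\xi|\le1/4$ there. Since $r\le\delta(y)$, the support meets only faces with $I'\supset I$.

On a face with $I'\supsetneq I$, the vector $\nabla\log v$ has the component $-\Lambda_\perp\tau^{-\beta}$ in a direction of $I'$. By (A1), the term $\frac12\nabla\log v\cdot a\nabla\log v$ of $\Lop v/v$ is at least $\frac12\lambda\Lambda_\perp^2\tau^{-2\beta}$. The term $\gamma\Lambda_0\tau^{\gamma-1}$ is positive. By \eqref{eq:support}, all other terms are at least $-C\vartheta/\tau-C\Lambda_\perp\tau^{-\beta}$. Since $2\beta>1$, we can fix $\Lambda_\perp$, independently of $\Lambda_0$, so that $\Lop v\ge2v$ on these faces.

On $F_I$ we have $\bar\xi=0$, $\|a(w)-a(y)\|\le CL(\tau\vartheta)^{\alpha/2}$ and $|\nabla^2\Gamma_y|\le C\vartheta\tau^{-1}\Gamma_y$. The drift contributes at most $CL(\sqrt{\vartheta/\tau}+\Lambda_\perp\tau^{-\beta})$ to $\Lop v/v$. Since $\gamma<\alpha/2$ and $\beta<1-\gamma$,
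\[
\big|\Lop v/v-\gamma\Lambda_0\tau^{\gamma-1}\big|\le CL\Lambda_\perp\tau^{\gamma-1}.
\]
We fix $\Lambda_0$ so that $\Lop v\ge2v$ on $F_I$ as well. Then \eqref{eq:chain} and $q\Phi'\ge\Phi$ give
\begin{equation}\label{eq:U0}
\Lop U_0\ge2U_0\qquad\text{on every face.}
\end{equation}

The same computations give $\Lop U_0\le C\tau^{\gamma-1-n/2}$ on $F_I$ and $\Lop U_0\le C\tau^{-2\beta-n/2}$ on the larger faces. On the support, $\|(\tau,\xi)\|\le C\sqrt{\tau\vartheta}$ and $\bar\xi\le C\sqrt\tau$. Absorbing the logarithms, we obtain the first two bounds of (iii) and the pointwise statements of (i) for $U_0$. On $F_I$ we have $U_0\le\Gamma_y$, and $U_0/\Gamma_y\to1$ as $\tau\downarrow0$ with $\xi/\sqrt\tau$ fixed. On a larger face the spatial integral of $U_0$ is at most $C\tau^\beta$. This gives the limit in (i), and also $\int_{F_I}\Lop^0U_0=1$. Finally, the tangential derivatives on $F_I$ satisfy $|\nabla^2U_0|\le C\vartheta v/\tau$, since $v\ge\tau$ on the support. Hence $|\Lop U_0-\Lop^0U_0|\le CL\tau^{\gamma-1}v$ there, and the integral of this bound is at most $CL$.

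Choose a small constant $\tau_0\le1/8$ with $v(\tau_0,0)\ge4\tau_0$. Then choose a constant $\epsilon\le\tau_0/4$ such that $v\ge2\tau$, and hence $U_0\ge c$, on the box
\[
\mathcal Q=\{|\tau-\tau_0|\le2\epsilon,\ |\xi|_\infty\le2\epsilon\}.
\]
The part of $\mathcal Q$ in $F_I$ is the box $Q_z$ of (ii). If $r<\delta(y)$, we take $U=U_0$, and the proof is complete.

\subsection{The part that touches the wall}

Let $r=\delta(y)=y_j$, with the least such $j$. Put $\omega=w_j/r=1+\xi_j$ and
\[
\Xi=(\tau-\tau_0)^2+\sum_{i\ne j}\xi_i^2,\qquad\psi=\omega_0+\omega-\Xi/\epsilon^2,\qquad W=\omega\,\psi_+^P,\qquad U_1=\chi(\omega)\,W .
\]
Here $\chi$ is a $C^2$ piecewise polynomial cutoff that equals $1$ on $[0,1]$ and $0$ on $[1+\epsilon,\infty)$. The constant $\omega_0\le1/2$ is small and $P\ge3$ is large. On the support of $U_1$ we have $\psi\le2$ and $\Xi\le2\epsilon^2$. So the coordinates of $I$ other than $j$ stay positive, and $\chi$ varies only inside $\mathcal Q$.

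Consider a face on which $w_j>0$, and a point with $\omega\le1+\epsilon$ and $\psi>0$. There
\[
\Lop W=\omega\,\Lop(\psi^P)+P\psi^{P-1}(a\nabla\psi)_j+r\,b_j\psi^P .
\]
Since $\partial_j\psi=1$, we have $\nabla\psi\cdot a\nabla\psi\ge\lambda$. Also $|\Lop\psi|\le C$, so $\Lop(\psi^P)\ge\frac14\lambda P^2\psi^{P-2}$ for large $P$. If $\omega\le\omega_0$, then $\Xi\le2\omega_0\epsilon^2$, and the other components of $\nabla\psi$ have norm at most $2\sqrt{2\omega_0}/\epsilon$. We fix $\omega_0$ so small that $(a\nabla\psi)_j\ge\lambda/2$ in this range. The last two terms of $\Lop W$ then have a nonnegative sum for large $P$. If $\omega\ge\omega_0$, these two terms are at least $-CP\psi^{P-1}$, and half of the first term dominates them for large $P$. We can thus fix $P$ so that $\Lop W\ge W$.

On a face with $w_j=0$ we have $W=0$ and $\Lop W=r\,b_j\psi_+^P\in[0,CLr]$, by (A1) and (A3). Altogether $\Lop U_1-U_1\ge-C\id_{\mathcal Q}$. By \eqref{eq:U0} and the bound $U_0\ge c$ on $\mathcal Q$, the function $U=U_0+c'U_1$ satisfies $\Lop U\ge U$ for a small constant $c'$. This is (ii).

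The function $U_1$ has bounded derivatives and vanishes for $\tau<\tau_0/2$, so (i), (iii) and the first part of (iv) persist. Integration by parts on $F_I$ gives
\[
\int_{F_I}\Lop^0U_1=-\tfrac12a_{jj}(y)\int_{\{\omega=0,\ \bar\xi=0\}}\psi_+^P\le-c .
\]
After decreasing $c_0$, this is the second part of (iv).

\section{The weight of the local step}\label{app:weight}

We prove Proposition~\ref{prop:weight}. The difficulty is the singularity of the density at $(0,x)$. Near that point the walk must contract against a weight of order $\rho^{-\nu}$, both on the face of $x$ and on the larger faces.

\subsection{A supersolution on the larger faces}

Let $I\supsetneq I(x)$ and $n=|I|>\nu$. Let $a_I$ be the value of $a$ at $x+d^{-1}\sum_{i\in I\setminus I(x)}e_i$, viewed as a matrix on $\R^I$, and put $\mathcal P=\partial_s-\frac12a_I:\nabla^2$. On $\R\times F_I$ define
\[
h=\rho^{-\nu}+\Lambda_1s\,\rho^{-\nu-2}+\Lambda_2\,s^{-\nu/2}\exp\Big\{-\frac{(w-x)\cdot a_I^{-1}(w-x)}{2s}\Big\}\id_{\{s>0\}} .
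\]
This function is smooth away from $(0,x)$, and it is homogeneous of degree $-\nu$ under parabolic scaling about that point. On $\{\rho=1\}$ we have $\mathcal P\rho^{-\nu}\ge-C$ and $\mathcal P(s\rho^{-\nu-2})\ge1-C|s|$. The operator $\mathcal P$ multiplies the Gaussian term by $(n-\nu)/2s>0$. We choose $\Lambda_1$ so that the first two terms give $\mathcal Ph\ge1$ for small $|s|$, and then $\Lambda_2$ so that the same holds for all other $s>0$. By homogeneity,
\begin{equation}\label{eq:super}
\mathcal Ph\ge\rho^{-\nu-2},\qquad c\rho^{-\nu}\le h\le C\rho^{-\nu}\qquad\text{on }\{s\ge-c\rho^2\}.
\end{equation}
On all other faces put $h=\rho^{-\nu}$. If $z\in\Dom$ and $z'$ lie on the same face and $\|z'-z\|\le\eps\rho(z)$ with $\eps$ small, homogeneity also gives $h(z')\le(1+C\eps)h(z)$.

\subsection{Radii and contraction}

Put $H_\theta(z')=C_0M^{-n(w)}e^{\Lambda s}\ell(w)^\theta h(z')$. For $z=(t,y)\in\Dom$ with $y\in F_I$, write $\rho=\rho(z)$ and set
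\[
r(z)=\begin{cases}
1/4,&\rho\le\rho_1,\ I=I(x),\\
\min\{\delta(y),\eps_1\rho\},&\rho\le\rho_1,\ I\ne I(x),\\
\min\{\delta(y),\eps_2\ell(y)\},&\rho>\rho_1 .
\end{cases}
\]
We choose the constants in the order $\rho_1\le1/4$, $\eps_1$, $\eps_2$, $\Lambda$, $M$, $L_0$, $C_0$. In the first two cases $I\supset I(x)$, and $\ell=1$ and $V=0$ on the support of $u_z$. In all cases $0\le K_z\le k_z$ and $e^{\Lambda s}\le e^{\Lambda t}$.

\emph{The face of $x$ near the source.} Here $r<\delta(y)$, so only faces with $I'\supset I(x)$ occur, and $H_\theta(z')/H_\theta(z)\le C(\rho/\rho(z'))^\nu$ with $C$ independent of $M$ and $\Lambda$. For $s>0$ we have $t-s\le\rho^2$, so $D\le C\rho^{1/2}$ on the support by Proposition~\ref{prop:barrier}(i). By (iii), the region $\rho(z')\ge\rho/2$ contributes at most $C(\rho^{\gamma/2}+\rho^{3/8})$ to $KH_\theta(z)/H_\theta(z)$. In the region $\rho(z')<\rho/2$ we have $D\ge\rho/2$, and the integrand is at most
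\begin{equation}\label{eq:near}
C\rho^{\gamma-2}\rho(z')^{-\nu}\ \text{ on }F_{I(x)},\qquad C\rho^{-9/4}\rho(z')^{-\nu}\ \text{ on the larger faces}.
\end{equation}
This region contributes at most $C(\rho^\gamma+\rho^{3/4})$. We fix $\rho_1$ so that $KH_\theta\le H_\theta/2$ in this case.

\emph{The larger faces near the source.} If $r=\delta(y)\le\eps_1\rho$, then \eqref{eq:mass} bounds the contribution of $F_I$ by $(1+C\eps_1)(1+CL-c_0)H_\theta(z)$. We fix $\eps_1$ so small that this is at most $(1-c_0/2+CL)H_\theta(z)$, and that \eqref{eq:super} holds on the whole support of $u_z$.

If $r=\eps_1\rho<\delta(y)$, the support stays away from the boundary of $F_I$. Since $k_zh\ge0$, we may extend the integral to $s\le0$. By (iv), (i) and integration by parts,
\[
\int_{F_I}k_zh\md z'\le CLh(z)+h(z)-\int_{F_I}u_z\,\big(\partial_s-\tfrac12a(y):\nabla^2\big)h\md z' .
\]
We have $\|a(y)-a_I\|\le CL$ and $|\nabla^2h|\le C\rho^{-\nu-2}$ on the support, and $\int_{F_I}u_z\ge c_0r^2$ by (ii). For small $L$, \eqref{eq:super} therefore bounds the contribution of $F_I$ by $(1-c\eps_1^2+CL)H_\theta(z)$.

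\emph{Away from the source.} Take $\eps_2$ much smaller than $\rho_1$. The function $\ell$ is $2$-Lipschitz, so the support of $u_z$ lies over $B$, and on it $\ell(w)/\ell(y)\in[1/2,2]$ and $V\le r^{-2}$. On its part in $F_I$, the function $\ell^\theta h$ exceeds its value at $z$ by a factor of at most $1+C\eps_2/\rho_1$. There are three possibilities.
\begin{enumerate}
\item If $r=\delta(y)$, the mass of $k_z$ on $F_I$ loses $c_0$, by \eqref{eq:mass}.
\item If $r=\eps_2\ell(y)$ and $\ell(y)<1/2$, then $V\ge r^{-2}/16$ on the support, so $K_z\le k_z-e_z/16$.
\item If $r=\eps_2\ell(y)$ and $\ell(y)\ge1/2$, then $t-s\ge c\eps_2^2$ on $Q_z$. We fix $\Lambda$ so that $e^{-\Lambda(t-s)}\le1/2$ there, and then $k_ze^{-\Lambda(t-s)}\le k_z-e_z/2$.
\end{enumerate}
In each of them the contribution of $F_I$ is at most $(1+C\eps_2/\rho_1)(1+CL-c_0/16)H_\theta(z)$. For small $\eps_2$ this is at most $(1-c_0/32+CL)H_\theta(z)$.

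In the last two cases the other faces contribute at most $C(M^{-1}+ML)H_\theta(z)$, by \eqref{eq:mass}. Choosing $M$ large and then $L_0$ small gives $KH_\theta\le(1-c_1)H_\theta$ on $\Dom$. The source $u_z(0,x)$ vanishes in the last two cases, because $2r<\rho$. In the first case it is at most $C\rho^{-\nu}$, which is at most $c_1H_2/2$ for large $C_0$.

\subsection{The proposal}

The function $K_zH_2/H_2(z)$ is at most a constant times the bound of Proposition~\ref{prop:barrier}(iii) on $\{D\le2r\}$, plus, in the first case, the function \eqref{eq:near} on $\{\rho(z')<\rho/2\}$. This envelope has bounded mass. It is a sum of at most $2^{d+1}$ terms, each of which is a constant or an integrable power of the parabolic distance on a ball of a coordinate subspace. Replace the norm by the equivalent norm $\max\{|s|^{1/2},|w|_\infty\}$, whose balls are boxes. Each term then has an explicit mass, and it is sampled by drawing the radius from a power law and a point on the sides of the box. The normalized sum is $q_z$, and a proposed point outside its face or outside $\Dom$ is rejected. This completes the proof.

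\section{Existence of solutions}\label{app:exist}

First let $E=\Or$, with $A$ of class $(\lambda,\alpha,L)$ everywhere and $b$ continuous on each face. Let $\chi$ be continuous and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $w^I$ be $w$ with the coordinates outside $I$ set to $0$. Define $A^\eps$ on $\R^d$ by the coefficients
\[
(a^\eps,b^\eps)(w)=\sum_I(a,b)(w^I)\prod_{i\in I}\chi(w_i/\eps)\prod_{i\notin I}\big(1-\chi(w_i/\eps)\big).
\]
They are bounded and continuous, so solutions $X^\eps$ exist \citep[Sec.~6.1]{SV} and form a tight family. They stay in $\Or$, since $a^\eps_{ii}=0$ and $b_i^\eps\ge0$ where $w_i\le\eps$. Apply It\^o's formula to a concave function of $w_i$ with second derivative $-1$ on $[0,2\eta]$ and with slope between $0$ and $3\eta$, constant beyond $3\eta$. Since $a_{ii}^\eps\ge\lambda\chi(w_i/\eps)$, this gives
\[
\E\int_0^T\chi(X^{\eps,i}_s/\eps)\,\id_{\{X^{\eps,i}_s\le2\eta\}}\md s=O(\eta)
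\]
uniformly in $\eps$. For $2\eps\le\eta$ the integrand dominates $|\chi(X^{\eps,i}_s/\eps)-\chi(X^{\eps,i}_s/\eta)|$. Every weak limit therefore satisfies the martingale relations for $A^\eta$ up to an error $O(\eta)$. As $\eta\downarrow0$, $A^\eta f\to Af$ boundedly and pointwise on $\Or$, so the limit is a solution.

For measurable $b$, rescale so that $L\le L_1$ and mollify $b$ within each face. The corresponding solutions are tight. By Proposition~\ref{prop:gauss}, their densities are bounded uniformly for times bounded away from $0$. We may thus approximate $a$ and $b$ in $L^1_{\mathrm{loc}}(m)$ by continuous functions on $\Or$ and pass to the limit in the martingale relations.

On a general $E$, extend the coefficients of the chart $\varphi_x$ from the ball of radius $1/2$ to $\Or$, by interpolating with the identity matrix of each face and zero drift. Run the solution of the extended problem until it leaves that ball, and repeat from the exit point. These local laws are measurable in $x$, because Algorithm~\ref{alg:forward} samples them. Each piece lasts at least a fixed time with conditional probability at least $1/2$, so their concatenation is defined for all times and is a solution.

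\end{document}
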